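\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}
\newtheorem{exam}[tw]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\QH}{\mathbb{H}}
\newcommand{\QK}{\mathbb{K}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\ot}{\otimes}
\newcommand{\wot}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Up}{\Upsilon}

\begin{document}

\title[Induced mixing representations]{Induced mixing representations and the Haagerup property for locally compact quantum groups}
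\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two locally compact quantum groups with commuting integrable actions on a von Neumann algebra are related by an induction procedure for unitary representations. We prove that this procedure preserves mixing, and deduce a transfer theorem for the Haagerup property which needs no unimodularity, regularity, coamenability or invariant state. It follows that the Haagerup property passes from a coamenable closed quantum subgroup to the ambient quantum group, and that it is invariant under von Neumann equivalence, under monoidal equivalence, and under twisting the dual by an arbitrary unitary $2$-cocycle. In particular we determine which cocycle deformations of connected Lie groups have the Haagerup property, and prove the Howe--Moore theorem for all cocycle deformations of simple Lie groups with finite centre.
\end{abstract}

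\maketitle

A locally compact group has the \emph{Haagerup property}, named after the paper \cite{Haagerup}, if it admits a unitary representation which has almost invariant vectors and is \emph{mixing}, meaning that its coefficients vanish at infinity. Much of the usefulness of the property comes from the ease with which it moves from one group to another:
\begin{itemize}
\item it passes to closed subgroups;
\item it passes from a coamenable closed subgroup to the whole group, and so to extensions with amenable quotient (\cite{Jol}, \cite[Chapter 6]{book});
\item for countable groups it is invariant under measure equivalence, and even under the von Neumann equivalence of Ishan, Peterson and Ruth (\cite{IPR}).
\end{itemize}
The last two statements are proved by inducing a mixing representation and checking that the result is again mixing.

Daws, Fima, Skalski and White extended the Haagerup property to locally compact quantum groups in \cite{DFSW}. They proved the first statement above for coamenable quantum groups, and Kasprzak and Khosravi removed that hypothesis in \cite[Corollary 8.3]{KK}. The quantum results of the other two kinds that we are aware of start from a discrete unimodular quantum group, where a trace is available. They include invariance under twisting by a bicharacter of an abelian group \cite[Corollary 6.10]{DFSW}, Freslon's work on relative amenability \cite{Freslon}, and the passage to the Drinfeld double studied in \cite{DKV}.

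The classical argument meets a specific obstacle in the quantum setting. For groups, a coefficient of an induced representation has the form
\[ g\longmapsto \int_Y \phi\big(c(g,y)\big)\,\xi(g y)\,\overline{\eta(y)}\,dy \]
(up to a Radon--Nikodym factor), where $\phi$ is a coefficient of the original representation and $c$ is a cocycle. This depends continuously on $\phi$ in the supremum norm, so $\phi$ may be taken to have compact support. For quantum groups the cocycle is a product of two factors which do not commute, and there is no homomorphism $\phi\mapsto\phi\circ c$. We get round this by never forming the product. One factor is absorbed into a vector of a larger Hilbert space, and the other depends on $\phi$ through a bounded map defined on all of $L^\infty$. This gives the following result, which combines Theorems \ref{mixing} and \ref{transfer}. The terminology is explained in Sections \ref{sec:prelim} and \ref{sec:ind}.

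\begin{theorem*}
Let $\G$ and $\QH$ be locally compact quantum groups with commuting integrable actions on a von Neumann algebra $M$, and let $Q\subseteq M$ be the fixed point algebra of $\QH$.
\begin{enumerate}
\item Induction, with respect to any covariant representation of the action of $\G$ on $Q$, carries mixing representations of $\QH$ to mixing representations of $\G$.
\item If one such covariant representation has almost invariant vectors and $\QH$ has the Haagerup property, then $\G$ has the Haagerup property.
\end{enumerate}
\end{theorem*}

Quantum versions of all three statements above are special cases. There is also a consequence with no classical counterpart: the equivalence of representation categories defined by a bi-Galois object in the sense of De Commer preserves mixing, although the two algebras of functions vanishing at infinity need not be isomorphic. Hence a cocycle deformation of a non-compact connected simple Lie group $G$ with finite centre always satisfies the Howe--Moore theorem, and it has the Haagerup property exactly when $G$ is locally isomorphic to $SO(n,1)$ or $SU(n,1)$.

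These are permanence results, and we should be clear about their limits. The deepest classical consequence of the Haagerup property is the Higson--Kasparov theorem \cite{HK}, and we do not obtain a quantum version of it. The construction of the induced representation is also not new in substance. It is that of Kustermans \cite{Kus}, with $L^\infty(\G)$ replaced by a general algebra, and for ergodic actions it is the spectral subspace construction of \cite{BDV} and \cite{DC}. The use of commuting actions on a noncommutative algebra comes from \cite{IPR}. Our contribution is the control of the coefficients at infinity.

The paper is arranged as follows. Section \ref{sec:prelim} fixes conventions. Section \ref{sec:eigen} describes the eigenoperators of an integrable action. Section \ref{sec:ind} constructs induced representations and shows that induction preserves mixing and almost invariant vectors. Section \ref{sec:haag} contains the transfer theorem and its applications to subgroups, extensions and von Neumann equivalence. Section \ref{sec:galois} treats Galois objects and deformations.

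\section{Conventions and background}\label{sec:prelim}

Inner products are linear in the first variable, $\omega_{\xi,\eta}$ is the functional $T\mapsto(T\xi|\eta)$, and $\eta^*$ is the functional $(\,\cdot\,|\eta)$. We write $[S]$ for the norm closed linear span of $S$ and $\sigma$ for the tensor flip, and we use leg numbering. Representations of von Neumann algebras are normal and unital.

\subsection{Quantum groups and their representations}

Our reference for locally compact quantum groups is \cite{KV}. The comultiplication of $\G$ is $\Delta(f)=W^*(1\ot f)W$, and $\psi$ is the right Haar weight, with GNS map $\Lambda_\psi$ into $L^2(\G)$.

A \emph{representation} of $\G$ on a Hilbert space $\sH$ is a unitary $U\in L^\infty(\G)\wot\B(\sH)$ with $(\Delta\ot\id)(U)=U_{13}U_{23}$. The tensor product of two representations is $U\odot V=U_{12}V_{13}$. A vector $\xi$ is \emph{invariant} if $U(\eta\ot\xi)=\eta\ot\xi$ for all $\eta\in L^2(\G)$. We say that $U$ has \emph{almost invariant vectors} if some net $(\xi_i)$ of unit vectors satisfies $\|U(\eta\ot\xi_i)-\eta\ot\xi_i\|\to0$ for all $\eta\in L^2(\G)$. Equivalently, $(\id\ot\omega_{\xi_i,\xi_i})(U)\to1$ $\sigma$-weakly. Put
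\[ \Co(U)=\big[(\id\ot\omega_{\xi,\eta})(U^*):\xi,\eta\in\sH\big]\subseteq L^\infty(\G). \]

\begin{deft}[\cite{DFSW}]
The representation $U$ is \emph{mixing} if $\Co(U)\subseteq C_0(\G)$. The quantum group $\G$ has the \emph{Haagerup property} if some mixing representation of $\G$ has almost invariant vectors.
\end{deft}

Since $C_0(\G)$ is self-adjoint, one may equally use the coefficients of $U$ in place of those of $U^*$. Subrepresentations and direct sums of mixing representations are mixing, and so is a tensor product in which one factor is mixing \cite[Proposition 3.2]{DFSW}.

Let $\G^\op$ be the quantum group with comultiplication $\Delta^\op=\sigma\circ\Delta$. The map $U\mapsto U^*$ is a bijection between the representations of $\G$ and those of $\G^\op$ which preserves mixing, invariant vectors and almost invariant vectors. None of the properties considered below therefore distinguishes $\G$ from $\G^\op$.

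We write $\rho\in L^\infty(\G)\wot\B(L^2(\G))$ for the right regular representation, which is the flip of the right multiplicative unitary of \cite{KV}. It satisfies
\begin{equation}\label{rho}
(\omega\ot\id)(\rho)\Lambda_\psi(x)=\Lambda_\psi\big((\id\ot\omega)\Delta(x)\big),\qquad
\rho(1\ot f)\rho^*=\Delta^\op(f)
\end{equation}
for $\omega\in L^1(\G)$, $f\in L^\infty(\G)$ and $x$ in the domain of $\Lambda_\psi$. It is unitarily equivalent to $W$, through the product of the two modular conjugations. In particular its coefficients span a norm dense subspace of $C_0(\G)$.

\subsection{Actions}

An \emph{action} of $\G$ on a von Neumann algebra $M$ is an injective normal unital $*$-homomorphism $\alpha:M\to L^\infty(\G)\wot M$ with $(\id\ot\alpha)\alpha=(\Delta\ot\id)\alpha$; see \cite{Vaes}. A right action of $\G$ is regarded, after a flip, as an action of $\G^\op$. The fixed point algebra is $M^\alpha=\{x\in M:\alpha(x)=1\ot x\}$, and we put $\alpha_\omega=(\omega\ot\id)\alpha$ for $\omega\in L^1(\G)$. Every action satisfies the Podle\'s condition \cite[Proposition 2.9]{KS}:
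\begin{equation}\label{podles}
\operatorname{span}\,\alpha(M)(L^\infty(\G)\ot1)\ \text{ is $\sigma$-weakly dense in }\ L^\infty(\G)\wot M.
\end{equation}
A \emph{covariant representation} of $\alpha$ is a pair $(\pi,U)$ of representations of $M$ and $\G$ on the same Hilbert space such that $(\id\ot\pi)\alpha(x)=U^*(1\ot\pi(x))U$ for all $x\in M$.

The map $T_\alpha=(\psi\ot\id)\alpha$ is a normal faithful operator valued weight from $M$ to $M^\alpha$. The action is \emph{integrable} if the set $\mathfrak N_\alpha$ of those $a\in M$ for which $T_\alpha(a^*a)$ is bounded is $\sigma$-weakly dense in $M$. For $a\in\mathfrak N_\alpha$, applying $\Lambda_\psi$ to the first leg of $\alpha(a)$ gives an element $X_a\in M\wot\B(\bc,L^2(\G))$ with
\begin{equation}\label{Xa}
(\mu\ot\id)(X_a)=\Lambda_\psi\big((\id\ot\mu)\alpha(a)\big)\quad(\mu\in M_*),\qquad X_a^*X_a=T_\alpha(a^*a).
\end{equation}

\section{Eigenoperators of integrable actions}\label{sec:eigen}

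In this section we show that an integrable action has many eigenoperators, and that their entries depend on the coefficients of the representation in a norm continuous way. Fix an action $\beta$ of a locally compact quantum group $\QH$ on $M\subseteq\B(\sL)$. Put $Q=M^\beta$, and let $\rho$ be the right regular representation of $\QH$.

For a Hilbert space $\sK$, the elements of $M\wot\B(\bc,\sK)$ are the bounded operators $X:\sL\to\sL\ot\sK$ whose \emph{entries} $X^\eta=(1\ot\eta^*)X$, $\eta\in\sK$, lie in $M$. We abbreviate $(\beta\ot\id)(X)$ to $\beta(X)$, and do the same for other maps defined on $M$.

\begin{deft}
Let $V$ be a representation of $\QH$ on $\sK$. The space of \emph{eigenoperators} for $V$ is
\[ E(V)=E_\beta(V)=\big\{X\in M\wot\B(\bc,\sK):\beta(X)=V_{13}(1\ot X)\big\}. \]
\end{deft}

This is a $\sigma$-weakly closed right $Q$-module, and $Y^*X\in Q$ for $X,Y\in E(V)$. If $t$ is an intertwiner from $V$ to $V'$, then $(1\ot t)E(V)\subseteq E(V')$.

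\begin{lem}\label{rules}
Let $R$ and $V$ be representations of $\QH$, and let $X\in E(R)$.
\begin{enumerate}
\item If $Z\in E(V)$, then $(X\ot1)Z\in E(R\odot V)$. If $Y\in E(R\odot V)$, then $(X^*\ot1)Y\in E(V)$.
\item Put $\tilde\beta=\sigma\circ\beta:M\to M\wot L^\infty(\QH)$. Then $\tilde\beta(M)E(\rho)\subseteq E(\rho)$.
\end{enumerate}
\end{lem}
\begin{proof}
The operator $X$ and the unitary $V$ act on different legs, so they commute. Hence $\beta((X\ot1)Z)=R_{13}V_{14}(1\ot(X\ot1)Z)$. In $\beta((X^*\ot1)Y)$ the factors $R_{13}^*$ and $R_{13}$ cancel. This proves (1).

The identity $(\id\ot\beta)\beta=(\Delta\ot\id)\beta$ and the second formula in \eqref{rho} give
\[ (\beta\ot\id)\tilde\beta(m)=\rho_{13}\big(1\ot\tilde\beta(m)\big)\rho_{13}^*\qquad(m\in M), \]
from which (2) follows.
\end{proof}

\begin{lem}\label{isometry}
Suppose that $\beta$ is integrable. Then there are a multiple $R$ of $\rho$, acting on a Hilbert space $\sK_0$, an isometry $X_0\in E(R)$, and a representation $\kappa:L^\infty(\QH)\to\B(\sK_0)$ such that
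\begin{equation}\label{kappa}
R^*(1\ot\kappa(f))R=(\id\ot\kappa)\Delta(f)\qquad(f\in L^\infty(\QH)).
\end{equation}
\end{lem}
\begin{proof}
Let $a\in\mathfrak N_\beta$, $\omega\in L^1(\QH)$ and $\mu\in M_*$. By \eqref{Xa} and \eqref{rho},
\[ (\omega\ot\mu\ot\id)\big(\beta(X_a)\big)
=\Lambda_\psi\Big((\id\ot\omega)\Delta\big((\id\ot\mu)\beta(a)\big)\Big)
=(\omega\ot\id)(\rho)\,(\mu\ot\id)(X_a). \]
Thus $X_a\in E(\rho)$. The partial isometry in the polar decomposition of any $X\in E(\rho)$ also lies in $E(\rho)$, being the strong limit of the contractions $X(|X|+1/n)^{-1}$.

Choose a maximal family $(v_i)_{i\in I}$ of non-zero partial isometries in $E(\rho)$ whose initial projections are mutually orthogonal, and put $p=1-\sum_iv_i^*v_i\in Q$. If $p\neq0$, there is $a\in\mathfrak N_\beta$ with $ap\ne0$. Then $(X_ap)^*(X_ap)=T_\beta(pa^*ap)\neq0$, and the polar part of $X_ap$ contradicts maximality. So $p=0$.

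Take $\sK_0=L^2(\QH)\ot\ell^2(I)$, $R=\rho\ot1$ and $X_0=\sum_iv_i\ot\delta_i$. Since $R$ is unitarily equivalent to a multiple of $W$, and $W^*(1\ot f)W=\Delta(f)$, a representation $\kappa$ satisfying \eqref{kappa} exists.
\end{proof}

\begin{cor}\label{covmix}
If $(\pi,U)$ is a covariant representation of an integrable action, then $U$ is mixing.
\end{cor}
\begin{proof}
The isometry $x=(\pi\ot\id)(X_0)$ satisfies $U_{12}^*(1\ot x)U=R_{13}(1\ot x)$. It therefore embeds $U$ into $U\odot R$, which is mixing because $R$ is.
\end{proof}

For an integrable $\beta$ we fix $R$, $X_0$ and $\kappa$ as in Lemma \ref{isometry}. Each $Y\in E(R)$ then gives a normal linear map
\begin{equation}\label{theta}
\theta_Y:L^\infty(\QH)\to M,\qquad \theta_Y(f)=X_0^*(1\ot\kappa(f))Y,
\end{equation}
of norm at most $\|Y\|$. The point of the next lemma is that these maps do not depend on the representation $V$.

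\begin{lem}\label{total}
Suppose that $\beta$ is integrable. Let $V$ be a representation of $\QH$ on $\sK$, and put $V^\kappa=(\kappa\ot\id)(V)$. For $Y\in E(R)$ and $\xi\in\sK$ define
\[ Z_{Y,\xi}=(X_0^*\ot1)(1\ot V^\kappa)(Y\ot\xi):\sL\to\sL\ot\sK. \]
Then $Z_{Y,\xi}\in E(V)$, and its entries are
\begin{equation}\label{entries}
Z_{Y,\xi}^\eta=\theta_Y\big((\id\ot\omega_{\xi,\eta})(V)\big)\qquad(\eta\in\sK).
\end{equation}
Every element of $E(V)$ is a strong limit of finite sums of operators of this form.
\end{lem}
\begin{proof}
By \eqref{kappa} we have $R_{12}^*V^\kappa_{23}R_{12}=V_{13}V^\kappa_{23}$. So $V^\kappa$ is a unitary intertwiner from $R\ot1_{\sK}$ to $R\odot V$; this is Fell absorption. Since $Y\ot\xi\in E(R\ot1_\sK)$, Lemma \ref{rules}(1) shows that $Z_{Y,\xi}\in E(V)$. Formula \eqref{entries} is read off from the definition.

Given $Z\in E(V)$, put $Z'=(1\ot V^\kappa)^*(X_0\ot1)Z$, an element of $E(R\ot1_\sK)$. Let $(e_j)$ be an orthonormal basis of $\sK$. Then $Y_j=(1\ot1\ot e_j^*)Z'$ lies in $E(R)$, and $Z'=\sum_jY_j\ot e_j$ strongly. As $X_0$ is an isometry,
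\[ Z=(X_0^*\ot1)(1\ot V^\kappa)Z'=\sum_jZ_{Y_j,e_j}.\qedhere \]
\end{proof}

\section{Induction along commuting actions}\label{sec:ind}

We keep the notation of Section \ref{sec:eigen}, and suppose that $\alpha$ is an action of a second locally compact quantum group $\G$ on $M$ which \emph{commutes} with $\beta$:
\begin{equation}\label{commute}
(\id\ot\beta)\alpha=(\sigma\ot\id)(\id\ot\alpha)\beta.
\end{equation}
Equivalently, $\beta\circ\alpha_\omega=(\id\ot\alpha_\omega)\circ\beta$ for all $\omega\in L^1(\G)$. Hence each $\alpha_\omega$ preserves $Q$ and every space $E(V)$. In particular $\alpha$ restricts to an action on $Q$.

\subsection{The induced representation}

Fix a covariant representation $(\pi,\Up)$ of $\alpha|_Q$ on a Hilbert space $\sH$. Every representation of $Q$ is contained in a multiple of a faithful one. After replacing $\sL$ by a multiple, we may therefore assume that $\sH$ is a closed $Q$-invariant subspace of $\sL$ and that $\pi(q)=q|_\sH$. For a representation $V$ of $\QH$ on $\sK$, put
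\[ \sH_V=[E(V)\sH]\subseteq\sL\ot\sK. \]

\begin{prop}\label{induced}
There is a unique representation $U=\Ind V$ of $\G$ on $\sH_V$ such that
\begin{equation}\label{defind}
U^*(1\ot X)\zeta=\alpha(X)\Up^*\zeta\qquad\big(X\in E(V),\ \zeta\in L^2(\G)\ot\sH\big).
\end{equation}
\end{prop}
\begin{proof}
All slices of $\alpha(X)$ lie in $E(V)$, so the right-hand side of \eqref{defind} belongs to $L^2(\G)\ot\sH_V$. For $X,Y\in E(V)$ we have $Y^*X\in Q$, and covariance gives $\Up\alpha(Y^*X)\Up^*=1\ot Y^*X$ on $L^2(\G)\ot\sH$. Thus \eqref{defind} defines an isometry $U^*$ of $L^2(\G)\ot\sH_V$. It commutes with $L^\infty(\G)'\ot1$, and so belongs to $L^\infty(\G)\wot\B(\sH_V)$.

To see that $U^*$ is onto, let $\tilde V=1\oplus V$ and consider the von Neumann algebra
\[ N=\big\{z\in M\wot\B(\bc\oplus\sK):\beta(z)=\tilde V_{13}(1\ot z)\tilde V_{13}^*\big\}. \]
The maps $\alpha_\omega$ preserve $N$, so $\alpha$ restricts to an action on $N$. This action fixes the projection $e\in N$ onto $\sL\ot\bc$, and $(1-e)Ne=E(V)$. By \eqref{podles}, for $X\in E(V)$ the operator $1\ot X$ is a $\sigma$-weak limit of finite sums $\sum_k\alpha(X_k)(f_k\ot1)$ with $X_k\in E(V)$ and $f_k\in L^\infty(\G)$. Each such sum maps $L^2(\G)\ot\sH$ into the range of $U^*$, because $\Up$ is unitary. That range is weakly closed, so it is all of $L^2(\G)\ot\sH_V$.

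Finally, regard \eqref{defind} as an identity in $L^\infty(\G)\wot\B(\sH,\sH_V)$ and apply $\Delta\ot\id$:
\begin{align*}
(\Delta\ot\id)(U^*)(1\ot1\ot X)&=\big((\id\ot\alpha)\alpha(X)\big)\Up_{23}^*\Up_{13}^*\\
&=U_{23}^*\,\alpha(X)_{13}\Up_{13}^*=U_{23}^*U_{13}^*(1\ot1\ot X).
\end{align*}
The middle equality is \eqref{defind} applied to the slices $\alpha_\omega(X)$. Hence $(\Delta\ot\id)(U)=U_{13}U_{23}$.
\end{proof}

\subsection{Coefficients at infinity}

The next theorem is the heart of the paper. Its first part says that, to control all induced mixing representations, it is enough to control the induced regular representation.

\begin{tw}\label{mixing}
Suppose that $\beta$ is integrable, and let $V$ be a mixing representation of $\QH$. Then
\[ \Co(\Ind V)\subseteq\Co(\Ind\rho). \]
If $\alpha$ is also integrable, then $\Ind V$ is mixing.
\end{tw}
\begin{proof}
For $w\in\sH$ and $\zeta\in\sL$ define
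\[ c_{w,\zeta}:M\to L^\infty(\G),\qquad c_{w,\zeta}(x)=(\id\ot\omega_{w,\zeta})\big(\alpha(x)\Up^*\big), \]
where $\alpha(x)\Up^*$ is viewed in $L^\infty(\G)\wot\B(\sH,\sL)$. This linear map has norm at most $\|w\|\|\zeta\|$.

Let $V'$ be any representation of $\QH$, on a Hilbert space $\sK'$, and let $P_{V'}$ be the projection of $\sL\ot\sK'$ onto $\sH_{V'}$. For $X\in E(V')$, $\eta\in\sK'$ and $a,b\in L^2(\G)$, formula \eqref{defind} gives
\begin{align*}
\big(c_{w,\zeta}(X^\eta)a\,\big|\,b\big)&=\big(\alpha(X)\Up^*(a\ot w)\,\big|\,b\ot\zeta\ot\eta\big)\\
&=\big((\Ind V')^*(a\ot Xw)\,\big|\,b\ot P_{V'}(\zeta\ot\eta)\big).
\end{align*}
In other words,
\begin{equation}\label{key}
c_{w,\zeta}(X^\eta)=\big(\id\ot\omega_{Xw,\,P_{V'}(\zeta\ot\eta)}\big)\big((\Ind V')^*\big).
\end{equation}

We use this identity twice. First take $V'=\rho$, and let $Y\in E(R)$. If $f$ is a coefficient of $\rho$, then by Lemma \ref{total} the element $\theta_Y(f)$ is an entry of an operator in $E(\rho)$. So \eqref{key} shows that
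\begin{equation}\label{allC0}
c_{w,\zeta}\big(\theta_Y(f)\big)\in\Co(\Ind\rho).
\end{equation}
The map $c_{w,\zeta}\circ\theta_Y$ is bounded for the norm of $L^\infty(\QH)$, and the coefficients of $\rho$ span a dense subspace of $C_0(\QH)$. Hence \eqref{allC0} holds for every $f\in C_0(\QH)$.

Now take $V'=V$ and $X=Z_{Y,\xi}$. As $V$ is mixing, \eqref{entries} shows that every entry of $X$ lies in $\theta_Y(C_0(\QH))$. By \eqref{key} and \eqref{allC0},
\[ \big(\id\ot\omega_{Z_{Y,\xi}w,\,P_V(\zeta\ot\eta)}\big)\big((\Ind V)^*\big)\in\Co(\Ind\rho). \]
The vectors $Z_{Y,\xi}w$ are total in $\sH_V$ by Lemma \ref{total}, and so are the vectors $P_V(\zeta\ot\eta)$. This proves the first assertion.

For the second it remains to show that $\Ind\rho$ is mixing. By Lemma \ref{rules}(2), the subspace $\sH_\rho$ is invariant under $\tilde\beta(M)$. Let $\pi_\rho$ be the resulting representation of $M$ on $\sH_\rho$. Condition \eqref{commute} says that $(\alpha\ot\id)\tilde\beta=(\id\ot\tilde\beta)\alpha$. Applying \eqref{defind} to $\tilde\beta(m)X$, with $X\in E(\rho)$, we obtain
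\[ (\Ind\rho)^*\big(1\ot\pi_\rho(m)\big)=\big((\id\ot\pi_\rho)\alpha(m)\big)(\Ind\rho)^*\qquad(m\in M). \]
So $(\pi_\rho,\Ind\rho)$ is a covariant representation of the action $\alpha$ on the whole of $M$. If $\alpha$ is integrable, then $\Ind\rho$ is mixing by Corollary \ref{covmix}.
\end{proof}

\subsection{Almost invariant vectors}

The eigenoperators of Lemma \ref{total} also carry almost invariant vectors from $\QH$ to $\G$.

\begin{prop}\label{almost}
Suppose that $\beta$ is integrable. If $V$ and $\Up$ have almost invariant vectors, then so does $\Ind V$.
\end{prop}
\begin{proof}
Let $(\xi_i)$ be a net of almost invariant unit vectors for $V$. The positive elements
\[ f_i=(\id\ot\omega_{\xi_i,\xi_i})\big((V-1)^*(V-1)\big)\in L^\infty(\QH) \]
form a bounded net which tends to $0$ $\sigma$-weakly. Put $Z_i=Z_{X_0,\xi_i}\in E(V)$ and
\[ D_i=Z_i-1\ot\xi_i=(X_0^*\ot1)\big(1\ot(V^\kappa-1)\big)(X_0\ot\xi_i). \]
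Then $D_i^*D_i\leq\theta_{X_0}(f_i)$. Since $\theta_{X_0}$ and $\alpha$ are normal, both $D_i^*D_i$ and $\alpha(D_i^*D_i)$ tend to $0$ $\sigma$-weakly.

Fix a unit vector $w\in\sH$ and $\eta\in L^2(\G)$. It follows that
\begin{align*}
\|Z_iw-w\ot\xi_i\|&=\|D_iw\|\to0,\\
\big\|(\Ind V)^*(\eta\ot Z_iw)-\Up^*(\eta\ot w)\ot\xi_i\big\|&=\|\alpha(D_i)\Up^*(\eta\ot w)\|\to0.
\end{align*}
Thus $\|Z_iw\|\to1$ and
\[ \lim_i\big\|(\Ind V)^*(\eta\ot Z_iw)-\eta\ot Z_iw\big\|=\|\Up^*(\eta\ot w)-\eta\ot w\|. \]
Given finitely many vectors $\eta$, we can choose $w$ to make the right-hand side as small as we like for all of them. Taking $i$ large and normalising $Z_iw$ completes the proof.
\end{proof}

\section{Transfer of the Haagerup property}\label{sec:haag}

In this section we combine the results of Section \ref{sec:ind} and apply them to subgroups and to von Neumann equivalence.

\begin{deft}
An action of $\G$ \emph{has almost invariant vectors} if it has a covariant representation $(\pi,\Up)$ such that $\Up$ has almost invariant vectors.
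\end{deft}

\begin{lem}\label{state}
Let $\alpha$ be an action of $\G$ on $Q$. Suppose that $Q$ has a normal state $\mu$ which is invariant, in the sense that $(\id\ot\mu)\alpha(x)=\mu(x)1$ for all $x\in Q$. Then $\alpha$ has almost invariant vectors.
\end{lem}
\begin{proof}
Let $(\pi,\sH,\xi_0)$ be the GNS triple of $\mu$. By invariance, the formula
\[ \Up^*(\eta\ot\pi(x)\xi_0)=\big((\id\ot\pi)\alpha(x)\big)(\eta\ot\xi_0) \]
defines an isometry in $L^\infty(\G)\wot\B(\sH)$, which is onto by \eqref{podles}. The computation at the end of Proposition \ref{induced} shows that $\Up$ is a representation. By construction $(\pi,\Up)$ is covariant and $\xi_0$ is invariant.
\end{proof}

\begin{tw}\label{transfer}
Let $\alpha$ and $\beta$ be commuting integrable actions of locally compact quantum groups $\G$ and $\QH$ on a von Neumann algebra $M$. Suppose that the action of $\G$ on $M^\beta$ has almost invariant vectors. If $\QH$ has the Haagerup property, then so does $\G$.
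\end{tw}
\begin{proof}
Let $V$ be a mixing representation of $\QH$ with almost invariant vectors. Induce it using a covariant representation of $\alpha|_{M^\beta}$ which has almost invariant vectors. Then $\Ind V$ is mixing by Theorem \ref{mixing}, and it has almost invariant vectors by Proposition \ref{almost}.
\end{proof}

\begin{rem}
None of the three hypotheses on the actions can be omitted, even for groups. Let $G$ be an infinite countable group with property (T).
\begin{itemize}
\item Take $\QH$ trivial and $M=\ell^\infty(G)$. Only the almost invariant vectors are missing.
\item Take $\QH$ trivial and $M=\bc$. Only the integrability of $\alpha$ is missing.
\item Take for $\QH$ a free group mapping onto $G$, acting on $M=\ell^\infty(G)$ by right translations. Only the integrability of $\beta$ is missing.
\end{itemize}
\end{rem}

\subsection{Closed quantum subgroups and extensions}

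Let $\QH$ be a closed quantum subgroup of $\G$ in the sense of Vaes. It acts on $L^\infty(\G)$ by right translation, through a right action $\gamma$ satisfying $(\Delta\ot\id)\gamma=(\id\ot\gamma)\Delta$. This action is always integrable (\cite{KKS}; see also \cite{DC}). Its fixed point algebra is denoted $L^\infty(\G/\QH)$.

We call $\QH$ \emph{coamenable in} $\G$ if the action of $\G$ on $L^\infty(\G/\QH)$ has almost invariant vectors. For groups this is Eymard's condition that the quasi-regular representation weakly contain the trivial one. By Lemma \ref{state} it holds if $\QH$ has finite covolume, that is, if $L^\infty(\G/\QH)$ has an invariant normal state.

\begin{cor}\label{subgroup}
Let $\QH$ be a closed quantum subgroup which is coamenable in $\G$. Then $\G$ has the Haagerup property if and only if $\QH$ does.
\end{cor}
\begin{proof}
The maps $\Delta$ and $\sigma\circ\gamma$ are commuting integrable actions of $\G$ and $\QH^\op$ on $L^\infty(\G)$. If $\QH$ has the Haagerup property, Theorem \ref{transfer} applies directly. For the converse, which is also contained in \cite{KK}, exchange the roles of the two actions. The fixed point algebra of $\Delta$ is $\bc$, so the hypothesis on almost invariant vectors is automatic.
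\end{proof}

The subgroup $\QH$ is \emph{normal} with quotient $\QK$ if $L^\infty(\G/\QH)$, with the restriction of $\Delta$, is the algebra $L^\infty(\QK)$ of a locally compact quantum group $\QK$.

\begin{cor}
Let $\QH$ be a normal closed quantum subgroup of $\G$ with quotient $\QK$, and suppose that $\widehat\QK$ is coamenable. Then $\G$ has the Haagerup property if and only if $\QH$ does.
\end{cor}
\begin{proof}
View $W_\QK$ as an element of $L^\infty(\G)\wot\B(L^2(\QK))$. Together with the standard representation of $L^\infty(\QK)$, it is a covariant representation of the action of $\G$ on $L^\infty(\G/\QH)$. By \cite[Theorem 3.1]{BT}, coamenability of $\widehat\QK$ gives unit vectors $\xi_i$ with $(\id\ot\omega_{\xi_i,\xi_i})(W_\QK)\to1$ $\sigma$-weakly. So $\QH$ is coamenable in $\G$, and Corollary \ref{subgroup} applies.
\end{proof}

\subsection{Von Neumann equivalence}

The symmetric form of Theorem \ref{transfer} is as follows.

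\begin{cor}\label{vne}
Let $\alpha$ and $\beta$ be commuting integrable actions of $\G$ and $\QH$ on $M$. Suppose that $M^\beta$ has a $\G$-invariant normal state and that $M^\alpha$ has an $\QH$-invariant normal state. Then $\G$ has the Haagerup property if and only if $\QH$ does.
\end{cor}
\begin{proof}
Apply Lemma \ref{state} and Theorem \ref{transfer} in each direction.
\end{proof}

In \cite{IPR}, two countable groups are called von Neumann equivalent if they have commuting trace preserving actions on a semifinite von Neumann algebra $(M,\operatorname{Tr})$, each with a fundamental domain of finite trace. An action with a fundamental domain $p$ is integrable. The functional $x\mapsto\operatorname{Tr}(pxp)$ on its fixed point algebra does not depend on the choice of $p$, and so is invariant under the other group. Corollary \ref{vne} therefore contains the statement on the Haagerup property in \cite[Theorem 1.2]{IPR}. It needs neither a trace nor fundamental domains.

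\section{Galois objects and cocycle deformations}\label{sec:galois}

We now specialise to ergodic actions, where induction becomes an equivalence and we can transfer more than the Haagerup property.

Following \cite{DC}, an action $\beta$ of $\QH$ on $M\subseteq\B(\sL)$ makes $M$ a \emph{Galois object} if it is integrable, $M^\beta=\bc$, and the Galois isometry is onto. In our notation the last condition says that the vectors $X_a\zeta$, with $a\in\mathfrak N_\beta$ and $\zeta\in\sL$, are total in $\sL\ot L^2(\QH)$. This does not depend on the faithful representation of $M$, since it asserts that a certain projection in $M\wot\B(L^2(\QH))$ equals $1$.

Let $\alpha$ and $\beta$ be commuting actions of $\G$ and $\QH$, each of which makes $M$ a Galois object. Since $Q=\bc$, we may induce with $\Up=1$ and $\sH=\bc w$, for any unit vector $w\in\sL$. The space $E_\beta(V)$ is a Hilbert space for $(X|Y)=Y^*X$, and $X\mapsto Xw$ identifies it with $\sH_V$. Under this identification \eqref{defind} becomes
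\begin{equation}\label{ergodic}
(\omega\ot\id)\big((\Ind V)^*\big)X=\alpha_\omega(X)\qquad(\omega\in L^1(\G),\ X\in E_\beta(V)).
\end{equation}
Write $\Ind'$ for induction in the other direction, from $\G$ to $\QH$.

\begin{tw}\label{galois}
In this situation $\Ind$ and $\Ind'$ are mutually inverse up to unitary equivalence. Each of the following properties holds for a representation $V$ of $\QH$ if and only if it holds for $\Ind V$:
\begin{enumerate}
\item having a non-zero invariant vector;
\item having almost invariant vectors;
\item being mixing.
\end{enumerate}
\end{tw}

The equivalence of representation theories is due to De Commer \cite{DCthesis}, and the new assertion is (3). We include the whole argument because it is short.

\begin{proof}
Let $V$ act on $\sK$, and put $U=\Ind V$. The formula $S(\zeta\ot X)=X\zeta$ defines an isometry $S\in M\wot\B(E_\beta(V),\sK)$.

We claim that $S$ is unitary. By the Galois condition the vectors $Y\zeta$, with $Y\in E_\beta(R)$ and $\zeta\in\sL$, are total in $\sL\ot\sK_0$. The operator $(X_0^*\ot1)(1\ot V^\kappa)$ is surjective. So the vectors $Z_{Y,\xi}\zeta$ of Lemma \ref{total} are total in $\sL\ot\sK$, which proves the claim.

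The definition of $E_\beta(V)$ and formula \eqref{ergodic} give
\begin{equation}\label{S}
\beta(S)=V_{13}S_{23},\qquad\alpha(S)=S_{23}U_{13}^*.
\end{equation}
By the second identity, $\xi\mapsto S^*(1\ot\xi)$ is an isometry from $\sK$ into $E_\alpha(U)$. It is onto: if $Y\in E_\alpha(U)$, then the entries of $SY$ are fixed by $\alpha$, so $SY=1\ot\xi$ for some $\xi\in\sK$. By the first identity,
\[ \beta_\omega\big(S^*(1\ot\xi)\big)=S^*\big(1\ot(\omega\ot\id)(V^*)\xi\big)\qquad(\omega\in L^1(\QH)). \]
Comparing this with \eqref{ergodic} for $\Ind'$, we see that $\Ind'U$ is equivalent to $V$. By symmetry $\Ind\Ind'U'$ is equivalent to $U'$ for every representation $U'$ of $\G$.

By \eqref{ergodic}, a vector $X\in E_\beta(V)$ is invariant for $U$ exactly when $\alpha(X)=1\ot X$, that is, when $X=1\ot\xi$ for some $\xi\in\sK$. Such an operator lies in $E_\beta(V)$ exactly when $\xi$ is invariant for $V$. This settles (1). For (2) and (3), apply Proposition \ref{almost} and Theorem \ref{mixing} to both $\Ind$ and $\Ind'$.
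\end{proof}

Two locally compact quantum groups $\G$ and $\QH$ are \emph{monoidally equivalent} if some von Neumann algebra is a Galois object for commuting actions of $\G$ and $\QH^\op$. For discrete quantum groups this differs from the monoidal equivalence of their compact duals studied in \cite{BDV}, about which we make no claim.

The main source of examples is twisting. Let $\Omega\in L^\infty(\widehat\QH)\wot L^\infty(\widehat\QH)$ be a unitary $2$-cocycle. De Commer proved that $\big(L^\infty(\widehat\QH),\,\Omega\widehat\Delta(\cdot)\Omega^*\big)$ is a locally compact quantum group, and that its dual $\QH_\Omega$ is monoidally equivalent to $\QH$ (\cite{DC,DCthesis}; see also the account in \cite{BC}). We call $\QH_\Omega$ a \emph{cocycle deformation} of $\QH$.

Recall that $\G$ has property (T) if every representation with almost invariant vectors has a non-zero invariant vector. We say that $\G$ has the \emph{Howe--Moore property} if every representation without non-zero invariant vectors is mixing. Theorem \ref{galois} gives the following at once.

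\begin{cor}\label{twist}
The Haagerup property, the Howe--Moore property and property (T) are invariants of monoidal equivalence. In particular, for every locally compact quantum group $\QH$ and every unitary $2$-cocycle $\Omega$ on $\widehat\QH$, the deformation $\QH_\Omega$ has the Haagerup property if and only if $\QH$ does.
\end{cor}

\begin{rem}
In \cite[Corollary 6.10]{DFSW} the last statement is proved when $\QH$ is discrete and unimodular and $\Omega$ comes from a bicharacter. The argument there rests on the fact that twisting leaves $L^\infty(\widehat\QH)$ unchanged. That fact cannot suffice in general, since the group von Neumann algebra of $SL(3,\mathbb R)$ is injective. Even for discrete $\QH$ the locally compact setting is needed, because $\QH_\Omega$ may fail to be discrete \cite{DCtwist}.
\end{rem}

Combining Corollary \ref{twist} with the classical theory gives a complete answer for Lie groups.

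\begin{cor}\label{lie}
Let $G$ be a connected Lie group, and let $\G$ be a locally compact quantum group which is monoidally equivalent to $G$.
\begin{enumerate}
\item $\G$ has the Haagerup property if and only if $G$ is locally isomorphic to a direct product of an amenable Lie group and finitely many groups of the form $SO(n,1)$ or $SU(n,1)$.
\item Suppose that $G$ is simple and non-compact, with finite centre. Then every representation of $\G$ without non-zero invariant vectors is mixing, and $\G$ has exactly one of the Haagerup property and property (T).
\end{enumerate}
\end{cor}
\begin{proof}
By Corollary \ref{twist} we may take $\G=G$. Then (1) is the classification in \cite[Chapter 4]{book}, and the first assertion of (2) is the theorem of Howe and Moore \cite{HM}. If $G$ does not have property (T), it has a representation with almost invariant vectors and no non-zero invariant vector, and this representation is mixing. A group with both properties is compact.
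\end{proof}

\begin{exam}
Let $A$ be a closed abelian subgroup of a locally compact group $G$. A bicharacter of $\widehat A$ is a unitary $2$-cocycle on $\widehat G$, through the inclusion $L^\infty(\widehat A)\subseteq L^\infty(\widehat G)$. The resulting quantum groups are the Rieffel deformations of $G$ (see \cite{Kasprzak,FV}). By Corollary \ref{lie}, the Rieffel deformations of $SO_0(n,1)$ for $n\geq2$ and of $SU(n,1)$ for $n\geq1$ have both the Haagerup property and the Howe--Moore property. The same holds for the quantum Lorentz groups obtained in this way from $SL(2,\bc)$. The deformations of $Sp(n,1)$ for $n\geq2$ and of $SL(n,\mathbb R)$ for $n\geq3$ have the Howe--Moore property and property (T), and do not have the Haagerup property.
\end{exam}

\end{document}
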